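\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DLB}{\mathcal{D}_{\mathrm{LB}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the conductance criterion\\ for absolutely continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\bf Abstract.} Bruneau, Jak\v{s}i\'c, Last and Pillet proved that a discrete half-line Schr\"odinger operator has no absolutely continuous spectrum in an open interval exactly when the Landauer-B\"uttiker and Thouless conductances of its finite samples tend to zero there. We give a short, self-contained proof of their theorem for arbitrary potentials. The Thouless conductance, which takes up most of the original argument, is controlled by two inequalities. One follows from Cauchy's theorem applied to the square of the Floquet multiplier, the other from the Cauchy-Schwarz inequality. The second also shows that the part of the spectrum of the periodic approximants lying outside the essential support of the absolutely continuous spectrum has vanishing Lebesgue measure in the limit.
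\end{quote}

\section{Introduction}

A long one-dimensional wire is expected to conduct at the energies where its Hamiltonian has absolutely continuous spectrum, and only there. Bruneau, Jak\v{s}i\'c, Last and Pillet \cite{BJLP2} turned this expectation into a theorem. The purpose of this note is to prove that theorem by elementary means.

Let $v$ be a real function on $\zz_+=\{1,2,\ldots\}$, not necessarily bounded, and let $h$ be the self-adjoint operator on $\ell^2(\zz_+)$ given by
\[
(h\psi)(n)=-\psi(n+1)-\psi(n-1)+v(n)\psi(n),\qquad \psi(0)=0.
\]
We write $\nu$ for the spectral measure of $h$ and the cyclic vector $\delta_1$. For any finite measure $\mu$, we write $\mu'$ for the density of its absolutely continuous part. The set $\Sigma_\ac=\{E:\nu'(E)>0\}$ is the essential support of the absolutely continuous spectrum $\spec_\ac(h)$. The transfer matrix
\[
T(L,z)=\begin{bmatrix}v(L)-z&-1\\1&0\end{bmatrix}\cdots\begin{bmatrix}v(1)-z&-1\\1&0\end{bmatrix}
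\]
has determinant one. It maps $(\psi(1),\psi(0))^T$ to $(\psi(L+1),\psi(L))^T$ whenever $\psi$ solves the Schr\"odinger equation at energy $z$ on $\{1,\ldots,L\}$.

The restriction of $h$ to these $L$ sites is called the sample of length $L$. Two conductances are attached to it and to an energy window $I=(\mu_l,\mu_r)$. The Landauer-B\"uttiker conductance $G_{\rm LB}(L,I)$ measures the steady current between two reservoirs connected to the ends of the sample. The Thouless conductance $G_{\rm Th}(L,I)$ is proportional to $|\sigma_L\cap I|$, where $\sigma_L$ is the spectrum of the crystal with the sample as unit cell and $|\cdot|$ is Lebesgue measure. The definitions are given in Section~\ref{sec-cond}.

Energy by energy, the link between conductance and spectrum can fail. It was shown in \cite{BJP} that its pointwise form amounts to the Schr\"odinger Conjecture, which Avila disproved \cite{Av}. After integration over the energy it always holds. For the Thouless conductance of ergodic operators this goes back to Last \cite{La2}. The general result is the following.

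\begin{theorem}[\cite{BJLP2}]\label{main}
Let $v:\zz_+\to\rr$ be arbitrary, let $I=(\mu_l,\mu_r)$ with $\mu_l<\mu_r$, and let $(L_k)$ be positive integers tending to infinity. Consider the statements
\begin{enumerate}
\item[\rm(1)] $I\cap\spec_\ac(h)=\emptyset$.
\item[\rm(2)] $\displaystyle\lim_{k\to\infty}\int_I\|T(L_k,E)\|^{-2}\,\dd E=0$.
\item[\rm(3)] $\displaystyle\lim_{k\to\infty}G_{\rm LB}(L_k,I)=0$.
\item[\rm(4)] $\displaystyle\lim_{k\to\infty}G_{\rm Th}(L_k,I)=0$.
\end{enumerate}
Then {\rm(1)}, {\rm(2)} and {\rm(4)} are equivalent, and they imply {\rm(3)}. If the reservoirs are transparent on $I$, all four are equivalent.
\end{theorem}

\noindent{\bf Remark 1.} Transparency, defined in Section~\ref{ssec-lb}, is the same non-triviality assumption as in \cite{BJLP2}. Note also that, because $I$ is open, (1) just says that $|I\cap\Sigma_\ac|=0$.

\medskip\noindent{\bf Remark 2.} The proof in \cite{BJLP2} compares each of (1), (3), (4) with (2). It uses the weak approximation theorem of Carmona, Krutikov-Remling and Simon \cite{Ca,KR,Si1}, the main theorem of \cite{BJP}, and the Deift-Simon bound on the rotation number \cite{DS}. It also needs a band-by-band analysis built on \cite{La1,La2}: derivatives of the dispersion curves, band widths, growth of the discriminant in the gaps, and an enlargement of the bands. The sequel \cite{BJLP3} and the survey \cite{BJLP4} rely on that proof, and we know of no other.

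\medskip\noindent{\bf Remark 3.} The proof below uses none of these tools. We establish
\[
(1)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)\qquad\text{and}\qquad(2)\Leftrightarrow(3).
\]
The first two implications come, in this order, from the inequalities
\begin{equation}\label{two}
|\sigma_L\cap K|^2\le 2\pi^2\nu_L(K),\qquad\qquad
\int_I\|T(L,E)\|^{-2}\,\dd E\le 2|\sigma_L\cap I|+\frac4L,
\end{equation}
valid for all $L$ and all Borel sets $K$. Here $\nu_L$ is the spectral measure of the \emph{half-line} operator with periodized potential, which converges weakly to $\nu$. Apart from basic analysis and the spectral theorem, we quote only the two textbook facts \eqref{fatou} and \eqref{floquet}.

\medskip\noindent{\bf Remark 4.} To our knowledge, the inequalities \eqref{two} and their use here are new. The other ingredients are known, and we include their proofs for completeness. Section~\ref{sec-ac} is the argument of Last and Simon \cite{LS}, which is also the one used in \cite{BJLP2}. In Section~\ref{sec-lb}, formula \eqref{green} is a case of the relation between Green and transfer matrices in \cite[Section~2.2]{BJP}, and \eqref{landauer} is a version of the familiar formula for a transmission coefficient. Lemma~\ref{lem-w} uses the conjugation of Combes and Thomas \cite{CT}; compare also \cite{DS}. Lemma~\ref{lem-refl} expresses the standard fact that periodic operators are reflectionless. Gesztesy and Simon \cite{GS} combined that fact with weak convergence of the xi function to study whole-line periodic approximations, and weak convergence of half-line measures of reflectionless operators is used in \cite{PR}.

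\medskip\noindent{\bf Remark 5.} On the way we prove that $|\sigma_L\setminus\Sigma_\ac|\to0$ (Proposition~\ref{prop-conc}). Hence, for every interval $I$,
\[
\limsup_{L\to\infty}|\sigma_L\cap I|\le|\Sigma_\ac\cap I|\le|\spec_\ac(h)\cap I|.
\]
The inequality between the outer terms is a half-line analog of results in \cite{La1,GS}. It is stated as an open problem in Remark~7 of the arXiv version of \cite{BJLP2}. For bounded $I$ it can also be obtained by applying Theorem~\ref{main} to each component of $I\setminus\spec_\ac(h)$.

\medskip
Section~\ref{sec-cond} defines the two conductances. Section~\ref{sec-ac} proves $(2)\Rightarrow(1)$, Section~\ref{sec-lb} compares (2) with (3), and Section~\ref{sec-th} proves $(4)\Rightarrow(2)$ and $(1)\Rightarrow(4)$.

\section{The two conductance formulas}\label{sec-cond}

We take the formulas of this section as definitions. Their derivation from quantum statistical mechanics can be found in \cite{AJPP,N,BJLP1}.

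Let $\cc_+$ be the open upper half-plane. Recall (see \cite[Appendix~B]{T}) that the Borel transform $F(z)=\int(x-z)^{-1}\dd\mu(x)$, $z\in\cc_+$, of a finite positive measure $\mu$ has a finite boundary value $F(E)=F(E+\ii0)$ for Lebesgue a.e.\ $E$, and that
\begin{equation}\label{fatou}
\Im F(E)=\pi\mu'(E)\qquad\text{for a.e. }E.
\end{equation}

\subsection{Landauer-B\"uttiker conductance}\label{ssec-lb}

The reservoirs are given by self-adjoint operators $h_{l/r}$ on Hilbert spaces $\mathcal H_{l/r}$ and unit vectors $\psi_{l/r}$, with spectral measures $\nu_{l/r}$. These data and a real constant $\kappa\ne0$ are independent of $L$. If $h_L$ is the Dirichlet restriction of $h$ to $\{1,\ldots,L\}$, the coupled Hamiltonian on $\mathcal H_l\oplus\cc^L\oplus\mathcal H_r$ is
\[
h_{\kappa,L}=h_l\oplus h_L\oplus h_r+\kappa\bigl(|\psi_l\rangle\langle\delta_1|+|\delta_1\rangle\langle\psi_l|+|\psi_r\rangle\langle\delta_L|+|\delta_L\rangle\langle\psi_r|\bigr).
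\]
One sets $G_{\rm LB}(L,I)=|I|^{-1}\int_I\DLB(L,E)\,\dd E$, where
\begin{equation}\label{dlb}
\DLB(L,E)=2\pi\kappa^4\,|\langle\delta_1,(h_{\kappa,L}-E-\ii0)^{-1}\delta_L\rangle|^2\,\nu_l'(E)\,\nu_r'(E).
\end{equation}
This density vanishes outside the set $\Sigma=\{E:\nu_l'(E)\nu_r'(E)>0\}$. The reservoirs are called \emph{transparent} on $I$ if $|I\setminus\Sigma|=0$.

\subsection{Thouless conductance}

Let $v_{\per,L}$ be the $L$-periodic function on $\zz$ that agrees with $v$ on $\{1,\ldots,L\}$. Let $h_{\per,L}$ be the Schr\"odinger operator on $\ell^2(\zz)$ with this potential, and $\sigma_L$ its spectrum. Then
\[
G_{\rm Th}(L,I)=\frac{|\sigma_L\cap I|}{2\pi|I|}.
\]
From Floquet theory (see \cite[Chapter~5]{Si2} or \cite[Chapter~7]{T}) we need only that
\begin{equation}\label{floquet}
\sigma_L=\{E\in\rr:|\tr T(L,E)|\le2\}.
\end{equation}

\section{Transfer matrices and AC spectrum}\label{sec-ac}

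This section proves $(2)\Rightarrow(1)$. Let $\tilde h$ be the Dirichlet restriction of $h$ to $\{2,3,\ldots\}$, and $\tilde\nu$ its spectral measure for $\delta_2$. By the Schur complement formula, the Borel transforms of $\nu$ and $\tilde\nu$ satisfy $1/m(z)=v(1)-z-\tilde m(z)$. Thus $\Im\tilde m=\Im m/|m|^2>0$ a.e.\ on $\Sigma_\ac$, and by \eqref{fatou} the function $\rho=\min(\nu',\tilde\nu')$ is positive a.e.\ on $\Sigma_\ac$.

Write
\[
T(L,E)=\begin{bmatrix}u_D(L+1,E)&u_N(L+1,E)\\u_D(L,E)&u_N(L,E)\end{bmatrix}.
\]
The polynomials $u_D$, $u_N$ obey the recursion $u(n+1)=(v(n)-E)u(n)-u(n-1)$, with $u_D(0)=0$, $u_D(1)=1$ and $u_N(1)=0$, $u_N(2)=-1$. By induction, $u_D(n,h)\delta_1=\delta_n$ for $n\ge1$ and $u_N(n,\tilde h)\delta_2=-\delta_n$ for $n\ge2$. So each entry of $T(L,\cdot)$ has norm at most one in $L^2(\dd\nu)$ or in $L^2(\dd\tilde\nu)$, and therefore $\int\|T(L,E)\|^2\rho(E)\,\dd E\le4$. The Cauchy-Schwarz inequality gives
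\[
\Bigl(\int_I\sqrt{\rho(E)}\,\dd E\Bigr)^2\le4\int_I\|T(L,E)\|^{-2}\,\dd E.
\]
If (2) holds, then $\rho=0$ a.e.\ on $I$. Hence $|I\cap\Sigma_\ac|=0$, which is (1).

\section{Transfer matrices and the Landauer-B\"uttiker density}\label{sec-lb}

We compare (2) and (3) by computing $\DLB$.

\begin{proposition}\label{prop-lb}
There is a measurable function $C:\Sigma\to[1,\infty)$, independent of $L$, such that for a.e.\ $E\in\Sigma$,
\[
C(E)^{-2}\|T(L,E)\|^{-2}\le2\pi\DLB(L,E)\le\min\bigl(1,\,4C(E)^2\|T(L,E)\|^{-2}\bigr).
\]
\end{proposition}

\begin{proof}
For $z\in\cc_+$, let $F_{l/r}=\kappa^2\langle\psi_{l/r},(h_{l/r}-z)^{-1}\psi_{l/r}\rangle$ and $\phi=(h_{\kappa,L}-z)^{-1}\delta_L$. The reservoir components of $\phi$ are $-\kappa\phi(1)(h_l-z)^{-1}\psi_l$ and $-\kappa\phi(L)(h_r-z)^{-1}\psi_r$. Substituting them into the remaining equations shows that $\phi$ solves the Schr\"odinger equation on $\{1,\ldots,L\}$, once we define
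\[
\phi(0)=F_l\,\phi(1),\qquad\phi(L+1)=F_r\,\phi(L)+1.
\]
Since $\phi(L+1)-F_r\phi(L)=1$, we get
\begin{equation}\label{green}
\langle\delta_1,(h_{\kappa,L}-z)^{-1}\delta_L\rangle\cdot(1,-F_r)\,T(L,z)\,(1,F_l)^T=1.
\end{equation}
Let $z=E+\ii0$ with $E\in\Sigma$. For a.e.\ such $E$ we have $\Im F_{l/r}=\pi\kappa^2\nu_{l/r}'(E)>0$, and we can define real matrices of determinant one by
\[
A_l=\frac1{\sqrt{\Im F_l}}\begin{bmatrix}1&0\\\Re F_l&\Im F_l\end{bmatrix},\quad
A_r=\frac1{\sqrt{\Im F_r}}\begin{bmatrix}1&-\Re F_r\\0&\Im F_r\end{bmatrix},\quad
M=A_rT(L,E)A_l.
\]
Then $(1,F_l)^T=\sqrt{\Im F_l}\,A_l(1,\ii)^T$ and $(1,-F_r)=\sqrt{\Im F_r}\,(1,-\ii)A_r$. Moreover,
\[
|(1,-\ii)M(1,\ii)^T|^2=(M_{11}+M_{22})^2+(M_{12}-M_{21})^2=\tr(M^TM)+2=\bigl(\|M\|+\|M\|^{-1}\bigr)^2.
\]
Hence \eqref{dlb} and \eqref{green} yield
\begin{equation}\label{landauer}
2\pi\DLB(L,E)=\frac4{(\|M\|+\|M\|^{-1})^2}.
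\end{equation}
As $\|M\|\ge1$, this number lies between $\|M\|^{-2}$ and $\min(1,4\|M\|^{-2})$. Finally, $\|A_{l/r}^{-1}\|=\|A_{l/r}\|$, so $C^{-1}\|T(L,E)\|\le\|M\|\le C\|T(L,E)\|$ with $C=\|A_l\|\|A_r\|$.
\end{proof}

The functions $\|T(L_k,\cdot)\|^{-2}$ and $2\pi\DLB(L_k,\cdot)$ take values in $[0,1]$. So their integrals over $I\cap\Sigma$ tend to zero exactly when the functions tend to zero in measure on this bounded set. By Proposition~\ref{prop-lb}, one sequence does so if and only if the other does. Since $\DLB=0$ outside $\Sigma$, this proves $(2)\Rightarrow(3)$. It also proves $(3)\Rightarrow(2)$ when $|I\setminus\Sigma|=0$.

\section{Periodic approximants and Thouless conductance}\label{sec-th}

\subsection{The Floquet multiplier}

Fix $L$. The eigenvalues of $T(L,z)$ are the roots of $w^2-D(z)w+1=0$, where $D(z)=\tr T(L,z)$. By \eqref{floquet}, they have modulus one for $z\in\sigma_L$ and are real for $z\in\rr\setminus\sigma_L$. Each eigenvalue $w$ gives a non-zero solution of $h_{\per,L}\psi=z\psi$ with $\psi(n+L)=w\psi(n)$ for all $n\in\zz$: take an eigenvector as $(\psi(1),\psi(0))^T$.

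\begin{lemma}\label{lem-w}
There is a function $w$, analytic on $\cc_+$ and continuous on its closure, such that $w(z)^{\pm1}$ are the eigenvalues of $T(L,z)$ and
\begin{equation}\label{decay}
|w(z)|\le\bigl(1+\tfrac12\Im z\bigr)^{-L}.
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\cc_+$, choose an eigenvalue $w$ with $|w|=\e^{-\gamma L}$, $\gamma\ge0$, and a solution $\psi$ as above. The sequence $\phi(n)=\e^{\gamma n}\psi(n)$ satisfies
\[
z\phi(n)=v_{\per,L}(n)\phi(n)-\e^{-\gamma}\phi(n+1)-\e^{\gamma}\phi(n-1),
\]
and both $|\phi(n)|^2$ and $\overline{\phi(n)}\phi(n+1)$ are $L$-periodic. Normalize so that $\sum_{n=1}^L|\phi(n)|^2=1$. Then $s=\sum_{n=1}^L\overline{\phi(n)}\phi(n+1)$ has $|s|\le1$. Multiply the equation by $\overline{\phi(n)}$, sum over a period, and take imaginary parts:
\[
\Im z=-\Im(\e^{-\gamma}s+\e^{\gamma}\bar s)=(\e^\gamma-\e^{-\gamma})\Im s\le2(\e^\gamma-1).
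\]
This is \eqref{decay}. In particular $w(z)$ is a simple root, and the only one in the closed unit disk, so it is analytic on $\cc_+$. Near a real $E$ with $D(E)\ne\pm2$ the two roots are distinct analytic functions, and $w$ continues as one of them. If $D(E)=\pm2$, both roots tend to $\pm1$ as $z\to E$. Hence $w$ extends continuously to $\rr$.
\end{proof}

Let $h^+_{\per,L}$ be the Dirichlet restriction of $h_{\per,L}$ to $\zz_+$, and $\nu_L$ its spectral measure for $\delta_1$. The functions
\[
m_L(z)=\langle\delta_1,(h^+_{\per,L}-z)^{-1}\delta_1\rangle,\qquad
g_L(z)=\langle\delta_0,(h_{\per,L}-z)^{-1}\delta_0\rangle
\]
are Borel transforms of probability measures.

\begin{lemma}\label{lem-refl}
If $E\in\rr$ and $|D(E)|<2$, then $\Im m_L(E)\,\Im g_L(E)=\frac12$.
\end{lemma}

\begin{proof}
For $z\in\cc_+$, let $\psi_\pm$ be non-zero solutions with $\psi_\pm(n+L)=w^{\pm1}\psi_\pm(n)$. They are square summable at $\pm\infty$. Neither vanishes at $0$, since a self-adjoint half-line operator has no non-real eigenvalue. So we may assume that $\psi_\pm(0)=1$.

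The operator $h^+_{\per,L}-z$ maps the restriction of $\psi_+$ to $\delta_1$, so $m_L=\psi_+(1)$. The operator $h_{\per,L}-z$ maps the sequence equal to $\psi_\pm(n)$ for $\pm n\ge0$ to $(\psi_-(1)-\psi_+(1))\delta_0$, so $1/g_L=\psi_-(1)-\psi_+(1)$. If $(c,d)$ is the second row of $T(L,z)$, then $w^{\pm1}=\psi_\pm(L)=c\,\psi_\pm(1)+d$. Therefore
\[
c\,m_L=w-d,\qquad(w^{-1}-w)\,g_L=c.
\]
Now let $z\to E$. Then $c$ and $d$ are real, $w^{-1}=\bar w\ne w$, and $c\ne0$ because a real triangular matrix has real eigenvalues. Thus $\Im m_L=\Im w/c$ and $\Im g_L=c/(2\Im w)$.
\end{proof}

\subsection{Proof of $(4)\Rightarrow(2)$}

The point is that $w^2$ is positive in the gaps, while analyticity makes its integral over $I$ small.

For real $E$ we have $\|T(L,E)\|\ge|w(E)|^{-1}$. Since $w$ is real outside $\sigma_L$ and has modulus one on $\sigma_L$,
\begin{equation}\label{pointwise}
\|T(L,E)\|^{-2}\le|w(E)|^2\le\Re\bigl(w(E)^2\bigr)+2\cdot\mathbf 1_{\sigma_L}(E).
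\end{equation}
By Lemma~\ref{lem-w}, we may apply Cauchy's theorem to $w^2$ in the vertical half-strip over $I$:
\[
\Bigl|\int_Iw(E)^2\,\dd E\Bigr|
=\Bigl|\int_0^\infty\bigl(w(\mu_l+\ii y)^2-w(\mu_r+\ii y)^2\bigr)\dd y\Bigr|
\le2\int_0^\infty\frac{\dd y}{(1+y/2)^{2L}}=\frac4{2L-1}\le\frac4L.
\]
Integrating \eqref{pointwise} over $I$ now gives
\[
\int_I\|T(L,E)\|^{-2}\,\dd E\le2|\sigma_L\cap I|+\frac4L,
\]
and so (4) implies (2).

\subsection{Proof of $(1)\Rightarrow(4)$}

If (1) holds, then $|\sigma_L\cap I|\le|\sigma_L\setminus\Sigma_\ac|$. The next result therefore completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{prop-conc}
For every potential $v$, $\lim_{L\to\infty}|\sigma_L\setminus\Sigma_\ac|=0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem-refl} applies at all but finitely many points of $\sigma_L$. By the Cauchy-Schwarz inequality and \eqref{fatou}, every Borel set $K$ satisfies
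\begin{equation}\label{cs}
|\sigma_L\cap K|^2=\Bigl(\int_{\sigma_L\cap K}\sqrt{2\Im m_L\,\Im g_L}\,\dd E\Bigr)^2
\le2\int_K\Im m_L\,\dd E\int_\rr\Im g_L\,\dd E\le2\pi^2\nu_L(K).
\end{equation}

Next, $\nu_L\to\nu$ weakly. Indeed, the finitely supported sequences $f$ form a core for $h$, so for $z\in\cc_+$ the vectors $(h-z)f$ are dense. On each of them, $(h^+_{\per,L}-z)^{-1}$ agrees with $(h-z)^{-1}$ once $L$ is large, and all these resolvents have norm at most $1/\Im z$. Hence $m_L\to m$ pointwise on $\cc_+$, which gives the weak convergence.

Let $N$ be a Lebesgue null set carrying the singular part of $\nu$, and let $\epsilon>0$. By regularity of Lebesgue measure, there is a closed set $K$, disjoint from $\Sigma_\ac\cup N$, such that $|\rr\setminus(\Sigma_\ac\cup K)|<\epsilon$. Since $K$ is closed, $\limsup_L\nu_L(K)\le\nu(K)=0$. By \eqref{cs},
\[
\limsup_{L\to\infty}|\sigma_L\setminus\Sigma_\ac|\le\epsilon+\limsup_{L\to\infty}|\sigma_L\cap K|=\epsilon.\qedhere
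\]
\end{proof}

\begin{thebibliography}{BJLP4}

\bibitem[AJPP]{AJPP} Aschbacher, W., Jak\v{s}i\'c, V., Pautrat, Y., and Pillet, C.-A.: Transport properties of quasi-free fermions. J. Math. Phys. {\bf 48}, 032101 (2007).

\bibitem[Av]{Av} Avila, A.: On the Kotani-Last and Schr\"odinger conjectures. J. Amer. Math. Soc. {\bf 28}, 579--616 (2015).

\bibitem[BJLP1]{BJLP1} Bruneau, L., Jak\v{s}i\'c, V., Last, Y., and Pillet, C.-A.: Landauer-B\"uttiker and Thouless conductance. Commun. Math. Phys. {\bf 338}, 347--366 (2015).

\bibitem[BJLP2]{BJLP2} Bruneau, L., Jak\v{s}i\'c, V., Last, Y., and Pillet, C.-A.: Conductance and absolutely continuous spectrum of 1D samples. Commun. Math. Phys. {\bf 344}, 959--981 (2016). arXiv:1504.07285.

\bibitem[BJLP3]{BJLP3} Bruneau, L., Jak\v{s}i\'c, V., Last, Y., and Pillet, C.-A.: Crystalline conductance and absolutely continuous spectrum of 1D samples. Lett. Math. Phys. {\bf 106}, 787--797 (2016).

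\bibitem[BJLP4]{BJLP4} Bruneau, L., Jak\v{s}i\'c, V., Last, Y., and Pillet, C.-A.: What is the absolutely continuous spectrum? arXiv:1602.01893.

\bibitem[BJP]{BJP} Bruneau, L., Jak\v{s}i\'c, V., and Pillet, C.-A.: Landauer-B\"uttiker formula and Schr\"odinger conjecture. Commun. Math. Phys. {\bf 319}, 501--513 (2013).

\bibitem[Ca]{Ca} Carmona, R.: One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types. J. Funct. Anal. {\bf 51}, 229--258 (1983).

\bibitem[CT]{CT} Combes, J.-M., and Thomas, L.: Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. Commun. Math. Phys. {\bf 34}, 251--270 (1973).

\bibitem[DS]{DS} Deift, P., and Simon, B.: Almost periodic Schr\"odinger operators III. The absolutely continuous spectrum in one dimension. Commun. Math. Phys. {\bf 90}, 389--411 (1983).

\bibitem[GS]{GS} Gesztesy, F., and Simon, B.: The xi function. Acta Math. {\bf 176}, 49--71 (1996).

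\bibitem[KR]{KR} Krutikov, D., and Remling, C.: Schr\"odinger operators with sparse potentials: asymptotics of the Fourier transform of the spectral measure. Commun. Math. Phys. {\bf 223}, 509--532 (2001).

\bibitem[La1]{La1} Last, Y.: A relation between a.c. spectrum of ergodic Jacobi matrices and the spectra of periodic approximants. Commun. Math. Phys. {\bf 151}, 183--192 (1993).

\bibitem[La2]{La2} Last, Y.: Conductance and spectral properties. Ph.D. thesis, Technion (1994).

\bibitem[LS]{LS} Last, Y., and Simon, B.: Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators. Invent. Math. {\bf 135}, 329--367 (1999).

\bibitem[N]{N} Nenciu, G.: Independent electron model for open quantum systems: Landauer-B\"uttiker formula and strict positivity of the entropy production. J. Math. Phys. {\bf 48}, 033302 (2007).

\bibitem[PR]{PR} Poltoratski, A., and Remling, C.: Approximation results for reflectionless Jacobi matrices. arXiv:1005.2149.

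\bibitem[Si1]{Si1} Simon, B.: Orthogonal polynomials with exponentially decaying recursion coefficients. In: {\em Probability and Mathematical Physics}, CRM Proc. Lecture Notes {\bf 42}, 453--463 (2007).

\bibitem[Si2]{Si2} Simon, B.: {\em Szeg\H{o}'s Theorem and Its Descendants}. Princeton University Press (2011).

\bibitem[T]{T} Teschl, G.: {\em Jacobi Operators and Completely Integrable Nonlinear Lattices}. American Mathematical Society (2000).

\end{thebibliography}
\end{document}
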